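# Finite Size XXZ Spin Chain near $\Delta=\frac12$: All Orders in the Crossing Parameter and Fluctuations in Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Baxter's T-Q equation for the ground state of the $U_q(sl(2))$-symmetric XXZ chain of any length $N$, even or odd, for all values of the crossing parameter $\eta$ in a neighbourhood of $\pi/3$. The solution is a convergent series in $\eta-\pi/3$ whose terms are given by an explicit recursion.

We evaluate the second order in terms of ${}_3F_2$ series. This gives finite sums for the second derivative of the ground state energy and for the variance of the number of cluster boundaries in critical bond percolation on a strip of width $N$. From these sums we derive the bulk, surface and $1/N$ terms of both quantities, with error bounds. For even $N$ the $1/N$ term of the variance is the one predicted by Kleban and Ziff.

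## I. Introduction

Explicit solutions of the Bethe Ansatz equations for interacting chains of arbitrary finite length are rare, and they sit at isolated values of the coupling. Here we extend one of them to a neighbourhood of its special point.

The chain is that of Alcaraz *et al.* [1] and Pasquier and Saleur [2]. In terms of the Temperley–Lieb generators $e_i$, with $e_i^2=\tau e_i$, its Hamiltonian is
$$H_{xxz}=\frac{(N-1)\tau}{4}-\sum_{i=1}^{N-1}e_i,\qquad \tau=2\Delta=2\cos\eta,\qquad N\ge2. \tag{1}$$
We write $\Lambda(\tau)$ for the eigenvalue of $\sum e_i$ in the ground state and $T(u)$ for the corresponding eigenvalue of Sklyanin's transfer matrix [3]. With $t(u)=\sin2u\,T(u)$ and $\phi(u)=\sin2u\,\sin^{2N}u$, Baxter's equation is
$$t(u)Q(u)=\phi(u+\eta/2)Q(u-\eta)+\phi(u-\eta/2)Q(u+\eta). \tag{2}$$
The zeros of $Q$ are the Bethe roots.

For $\eta=\pi/3$ and even $N$, Fridkin, Stroganov and Zagier [4] found $Q$ and a second solution $P$. They also obtained $\partial t/\partial\eta$ at this point, by observing that the unknown variations of $P$ and $Q$ cancel, and they raised the question of applications to percolation.

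The same cancellation was used by Stroganov [5] for the odd periodic chain and by Povolotsky [6] for mean avalanche currents. It gives the mean densities of loops and percolation clusters on cylinders, found by Povolotsky [7] and by Povolotsky and Trofimova [8]. All these results are of first order. At the next order the variations of $P$ and $Q$ no longer cancel, and to our knowledge no formula for general $N$ was available. For the fluctuations in percolation one had the bulk value of Temperley and Lieb [9], evaluated in [10], and the conformal prediction of Kleban and Ziff [11] for the finite-size correction.

Our first result, equation (16), gives the variations of $P$ and $Q$ to all orders. To state the second-order results, put
$$m=2N+1,\quad J=N(N+1),\quad \nu=\begin{cases}1/3,&N\text{ even},\\2/3,&N\text{ odd},\end{cases}\quad \kappa=J-\nu^2,\quad w=1-4\nu^2, \tag{3}$$
and define
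$$\begin{aligned}
F(z)&=(-1)^N\nu\;{}_3F_2(-N,N+1,-\tfrac12;\,\nu,-\nu;\,1/z)=\sum_{j=0}^NF_jz^{-j},\\
G(z)&={}_3F_2(-\tfrac12,\tfrac12-\nu,\tfrac12+\nu;\,N+\tfrac12,-N-\tfrac12;\,z),\\
\tilde G(z)&={}_3F_2(\tfrac12,\tfrac12-\nu,\tfrac12+\nu;\,N+\tfrac32,\tfrac12-N;\,z).
\end{aligned}\tag{4}$$
Let $\Phi_j$ and $\Theta_j$ be the Taylor coefficients of $\Phi=(1-z)^{1/2}G$ and $\Theta=(1-z)^{-3/2}\tilde G$. Let $A=F(1)$, which is the product given by (29). We prove that
$$\Lambda'(1)=\frac{6N+1}{16}+\frac{27w}{16m},\qquad
\Lambda''(1)=\frac{23-7N-\Lambda'(1)}{3}+\frac{81}{2}\sum_{j=1}^NjF_j\Phi_{j+1}. \tag{5}$$
We also prove that the variance, per double row, of the number of percolation loops on a strip of width $N$ is
$$\mu_2=2-\frac{25N}{2}+12A+27(\kappa-A^2)-\frac{54A}{m}\sum_{j=1}^NF_j\Theta_{j-1}, \tag{6}$$
and that
$$\mu_2=\Big(4\sqrt3-\frac{25}{2}+\frac{18}{\pi}\Big)N+2\sqrt3-\frac{47}{8}+\frac9\pi+\Big(\frac{\sqrt3\,w}{2}-\frac{9}{8\pi}\Big)\frac1N+O(N^{-2}). \tag{7}$$

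The first-order formulas that occur along the way are within reach of the method of [4], and we do not claim them as new. We also do not claim that the radius of convergence of (16) is uniform in $N$.

## II. The ground state and the Wronskian equation

We use the loop form $\hat T(u)$ of the transfer matrix. It consists of two rows of $N$ tiles with weights $\sin(\eta/2\pm u)$, closed at both sides by half-circles. Each closed loop has weight $\tau$. It acts on link patterns with no defect ($N$ even) or one defect ($N$ odd). We take three standard facts from [12, 13].

(a) $\hat T(u)$ commutes with $\sum e_i$ and is a polynomial of degree at most $N$ in $\cos2u$.

(b) $\hat T(\eta/2)=\tau\sin^{2N}\eta$, and the logarithmic derivative at this point is $2N\cot\eta-2(\sum e_i+1/\tau)/\sin\eta$. With $\lambda=\phi'/\phi$ this reads
$$\Lambda=\tfrac12\sin\eta\,\big[\lambda(\eta)-(t'/t)(\eta/2)\big]. \tag{8}$$

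(c) The fusion relation holds:
$$t(u+\eta/2)\,t(u-\eta/2)-\phi(u+\eta)\phi(u-\eta)\ \text{ is divisible by }\ \phi(u). \tag{9}$$

At $\tau=1$ the matrix $\sum e_i/(N-1)$ is stochastic, and the product $e_1e_3e_5\cdots$ sends all patterns to a single one. Hence its eigenvalue $1$ is simple. The rest of the spectrum of the chain comes from patterns with more defects [2]. The same product annihilates these, so the spectral radius there is less than $1$.

For $\eta$ near $\pi/3$ the ground state is therefore the continuation of this simple eigenvalue, and $\Lambda$ and $T$ are analytic in $\varepsilon=\eta-\pi/3$. At $\varepsilon=0$ the column sums of $\hat T$ give $T=\cos^{2N}u$.

Now let $P,Q$ be polynomials in $\cos2u$, analytic in $\varepsilon$, whose degrees add up to $N+1$. Let $Y(u)$ be the column vector with entries $P(u+\pi/2)$ and $Q(u+\pi/2)$, and put
$$W(u;b)=\det\big(Y(u-\tfrac\pi3+\tfrac b2),\;Y(u+\tfrac\pi3-\tfrac b2)\big). \tag{10}$$
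By periodicity, the Wronskian relations of [4, 14] become
$$W(u;\varepsilon)=\phi(u),\qquad t(u+\pi/2)=-W(u;-2\varepsilon). \tag{11}$$
Suppose that the first relation holds, and define $t$ by the second. The Plücker identities give (2) and (9), and at $\varepsilon=0$ we have $T=\cos^{2N}u$. We now show that this $t$ is the ground state eigenvalue.

Let $\mathcal P$ be the space of polynomials of degree at most $N$ in $1/\sin^2u$. If the two functions $T$ were different, the lowest term of their difference would be $\varepsilon^n\cos^{2N}u\;\rho(u+\pi/2)$ with $0\ne\rho\in\mathcal P$. By (9),
$$\rho(u+\pi/3)+\rho(u+2\pi/3)=O(u^{2N+1}).$$
For $0<u<\pi$ we have $\int_{\mathbb R}s\,e^{s(2u-\pi)}ds/\sinh\pi s=1/(2\sin^2u)$. Taking even derivatives, we can write
$$\rho(u)=\rho_0+\int_{\mathbb R}\frac{s\,p(s^2)\,e^{s(2u-\pi)}}{\sinh\pi s}\,ds,\qquad \deg p\le N-1.$$
The conditions at orders $u^2,\dots,u^{2N}$ are
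$$\int_{\mathbb R}s^{2j}p(s^2)\,\frac{s\cosh(\pi s/3)}{\sinh\pi s}\,ds=0,\qquad j=1,\dots,N.$$
So $s^2|p(s^2)|^2$ has zero integral against a positive weight, and $p=0$. The condition at order $u^0$ then gives $\rho_0=0$, a contradiction. It remains to solve the first equation in (11).

## III. Solution of Baxter's equation to all orders in $\eta-\pi/3$

For any function we write $f_\pm(u)=f(u\pm\pi/3)$.

At $\varepsilon=0$ we follow the construction of [4], which works for both parities of $N$. Let $k_1<k_2<\dots$ be the positive integers not divisible by $3$. Then $k_{N+2}+k_{N+1}=3N+3$ and $k_{N+2}-k_{N+1}=3\nu$. For a set $\mathcal N$ of $N+1$ of these integers, the function
$$\sum_{k\in\mathcal N}\frac{\sin2ku}{k\prod_{l\in\mathcal N,\,l\ne k}(k^2-l^2)} \tag{12}$$
is $O(u^{m})$ by Lagrange interpolation, so it is divisible by $\phi$.

Let $\Psi=\phi Y$ be the vector whose entries correspond to $\mathcal N=\{k_1,\dots,k_N,k_{N+2}\}$ and $\mathcal N=\{k_1,\dots,k_{N+1}\}$. Since $\Psi+\Psi_++\Psi_-=0$, we have
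$$\det(\Psi_-,\Psi_+)=\det(\Psi,\Psi_-)=\det(\Psi_+,\Psi).$$
This determinant is therefore divisible by $D=\phi\phi_+\phi_-$. It has the same degree as $D$, because its leading coefficient is proportional to $\sin2\pi\nu\ne0$. After rescaling $P$ we have $\det(Y_-,Y_+)=\phi$. From now on $Y$ denotes this solution.

To go further we must invert the linearized equation. We multiply $Y$ by a rational matrix, in the spirit of the Schlesinger transformations of [15]. Let $\Sigma(u)$ be the traceless matrix that exchanges $\Psi_+$ and $\Psi_-$. It fixes $Y$, and explicitly
$$\Sigma v=Y\det\Big(v,\frac{Y_-}{\phi_+}-\frac{Y_+}{\phi_-}\Big)-v. \tag{13}$$
Thus $\Sigma$ is even and regular at $u=0$, so it is a power series in
$$z=\sin^23u.$$
Let $[\;\cdot\;]_<$ denote the sum of the negative powers of $z$ in the expansion at $u=0$. This sum is a polynomial in $1/z$, and we regard it as a $\pi/3$-periodic function of $u$. For $\rho\in\mathcal P$ define
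$$M_\rho=\tfrac12[\rho\Sigma]_<,\qquad \mathcal R\rho=M_\rho Y+\tfrac12(\rho_++\rho_--\rho)\,Y. \tag{14}$$

The vector $\mathcal R\rho$ is even and $\pi$-periodic, and its only possible poles are at $0$ and $\pm\pi/3$. Near $u=0$ the difference $M_\rho-\frac12\rho\Sigma$ is regular. Hence, up to regular terms,
$$\mathcal R\rho=\tfrac12\rho(\Sigma-1)Y=0,\qquad(\mathcal R\rho)_\pm=\tfrac12\rho(\Sigma+1)Y_\pm=-\frac{\rho\Psi}{2\phi_\pm}.$$
The last expression is regular too, so $\mathcal R\rho$ is a polynomial in $\cos2u$. At infinity $M_\rho=O(\cos^{-3}2u)$, while $\deg P-\deg Q\le2$. So the degrees of the entries of $\mathcal R\rho$ do not exceed those of $Y$. Finally, $M_\rho$ is traceless and $\pi/3$-periodic, which gives
$$\det\big((\mathcal R\rho)_-,Y_+\big)+\det\big(Y_-,(\mathcal R\rho)_+\big)=\rho\,\phi. \tag{15}$$

Substitute $Y+\mathcal R\rho$ into (10). The result is odd and of degree at most $N+1$ in $2u$. Hence $(\rho,\varepsilon)\mapsto W(\cdot\,;\varepsilon)/\phi-1$ is an analytic map into $\mathcal P$. By (15), its derivative in $\rho$ at the origin is the identity. The implicit function theorem now gives a solution of (11) as a convergent series $\sum_n\varepsilon^nY^{(n)}$, with $Y^{(0)}=Y$ and
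$$Y^{(n)}=-\mathcal R\Bigg[\frac1\phi\sum_{\substack{i+j+r+s=n\\ i,j<n}}\frac{(-1)^s}{2^{r+s}\,r!\,s!}\det\big(\partial_u^rY^{(i)}_-,\,\partial_u^sY^{(j)}_+\big)\Bigg]. \tag{16}$$
By Section II this gives $P$, $Q$ and $t$ for the ground state. No linear system has to be solved at any order.

Let us write out the second order. Put $h=\partial_b\log W$ and $h_2=\partial_b^2\log W$, both taken at $b=0$ for the unperturbed $Y$. Then $Y^{(1)}=-\mathcal Rh$. We have
$$h=\frac{\det(Y_-',Y_+)-\det(Y_-,Y_+')}{2\phi},$$
and under the variation $\delta Y=\mathcal R\rho$ the quantity $\partial_b\log W$ changes by $\frac12(\rho_+'-\rho_-')+\det(M_\rho'Y_-,Y_+)/\phi$.

Define $R$ by $t(u+\pi/2)=-\phi(u)e^{R(u)}$. By (11), $R=\log W(u;-2\varepsilon)-\log W(u;\varepsilon)$ for the perturbed vector. With $M=M_h$ we obtain
$$\begin{gathered}R=-3\varepsilon h+\varepsilon^2R_2+O(\varepsilon^3),\\ R_2=\tfrac32h_2+\tfrac32(h_+'-h_-')+\frac{3\det(M'Y_-,Y_+)}{\phi}.\end{gathered} \tag{17}$$

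## IV. Differential equations at $\eta=\pi/3$

We now express the terms of (17) through the series (4). Put $\theta=3u$, so that $z=\sin^2\theta$. A dot denotes $d/d\theta$ and a prime still denotes $d/du$.

The vectors $y_0=\Psi/\sqrt D$ and $y_\pm=\Psi_\pm/\sqrt D$ have sum zero, and $\det(y_-,y_+)=1$. So they satisfy one system $\dot y=\Omega y$. The matrix $\Omega$ is traceless, odd and $\pi$-periodic in $\theta$, and it has poles only at the zeros of $D$.

Near $u=0$ and $u=\pi/2$ we have $(\Psi,\Psi_+)=(Y,\Psi_+)\,\mathrm{diag}(\phi,1)$, and the first factor is invertible. The poles are therefore simple. Their residues have eigenvalues $\pm m/2$ and $\pm1/2$ respectively, and $Y$ belongs to the positive eigenvalue.

For $\xi=e^{2iu}\to\infty$ we have $(\Psi_-,\Psi_+)=\mathrm{diag}(\xi^{k_{N+2}},\xi^{k_{N+1}})(C+O(1/\xi))$ with $C$ invertible. Hence $\Omega=O(\xi)$. As $\Omega$ is a function of $\xi^3$, it has a limit, which is triangular with eigenvalues $\pm i\nu$. It follows that
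$$\Omega=\frac{(1-z)U_0+zU_1}{\sin2\theta},\qquad U_0^2=m^2,\quad U_1^2=1,\quad(U_1-U_0)^2=4\nu^2. \tag{18}$$
In particular $-\det\Omega=V+1/\sin^22\theta$, where $V=J/z-\nu^2$.

A constant unimodular change of basis gives $U_1=\mathrm{diag}(1,-1)$. Then $(U_0)_{11}=2\kappa+1$ and $(U_0)_{12}(U_0)_{21}=4(\nu^2-\kappa^2)\ne0$, so we may also take $(U_0)_{21}=2m$. Substitution shows that the system is equivalent to
$$y=\begin{pmatrix}m^{-1}\sqrt{\tan\theta}\,(\dot g+\kappa g\cot\theta)\\ \sqrt{\cot\theta}\;g\end{pmatrix},\qquad\ddot g=Vg. \tag{19}$$
Moreover $m\det(y_a,y_b)=\dot g_ag_b-g_a\dot g_b$.

For $a,b\in\{0,+,-\}$ define the meromorphic functions $L_{ab}=g_ag_b$ and $K_{ab}=\det(\dot y_a,y_b)$. Dropping the indices on $K$ and $L$, we find from (19) that
$$mK=VL-\dot g_a\dot g_b+\frac{\dot L}{\sin2\theta}=2VL+2zL_z-2z(1-z)L_{zz}. \tag{20}$$
A product of two solutions of $\ddot g=Vg$ satisfies $\dddot L=4V\dot L+2\dot VL$. Differentiating (20) and writing $\vartheta=z\,d/dz$, we get
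$$m\,z\,\vartheta K=(\vartheta+N)(\vartheta-N-1)L,\qquad m(\vartheta+\tfrac12)K=(\vartheta^2-\nu^2)L. \tag{21}$$
Elimination gives two hypergeometric equations:
$$\begin{aligned}(\vartheta+\tfrac12)(\vartheta+N)(\vartheta-N-1)K&=z\,\vartheta\big((\vartheta+1)^2-\nu^2\big)K,\\(\vartheta-\tfrac12)(\vartheta+N)(\vartheta-N-1)L&=z\,\vartheta(\vartheta^2-\nu^2)L.\end{aligned} \tag{22}$$

We abbreviate $K_0=K_{00}$, $K_1=K_{0-}$ and $K_2=K_{--}$, and likewise for $L$. The reflection $\theta\to-\theta$ exchanges the indices $+$ and $-$, and the shift $\theta\to\theta+\pi$ permutes the three indices cyclically. So
$$K_i(\pi-\theta)=K_{2-i}(\theta),\qquad K_1(\theta)+K_1(-\theta)=-K_0(\theta), \tag{23}$$
and the same holds for $L$. Both $L_0$ and $K_0=\phi\det(\dot Y,Y)/(\phi_+\phi_-)$ are $O(\theta^{2N+2})$. In addition, $K_0$ vanishes at $u=\pi/2$.

Inserting $Y_\pm=\sqrt D\,y_\pm/\phi_\pm$ into (10) gives
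$$h=\tfrac12(\lambda_+-\lambda_-)+3K_{-+},\qquad h_2=\tfrac14\lambda'+9\Big(V+\frac1{\sin^22\theta}-K_{-+}^2\Big). \tag{24}$$

Next we determine $\Sigma$. For a traceless matrix $X$ put
$$\langle X,\Sigma\rangle=\tfrac12\mathrm{tr}\,X\Sigma=\det(Xy_0,\;y_-+\tfrac12y_0).$$
Since $\dot\Sigma=[\Omega,\Sigma]$ is regular at $0$, the matrix $\Sigma(0)$ commutes with $U_0$. As it fixes $Y(0)$, it equals $U_0/m$. This gives the leading terms of the odd functions $K_1+\frac12K_0=\langle\Omega,\Sigma\rangle$ and $L_1+\frac12L_0=\frac12\Sigma_{21}\tan\theta$. Equations (22) give the remaining terms:
$$K_1+\tfrac12K_0=\tfrac m2z^{-1/2}G,\qquad L_1+\tfrac12L_0=z^{1/2}\tilde G. \tag{25}$$
Thus $\langle(1-z)U_0+zU_1,\Sigma\rangle=m\Phi$. The $z$-derivative of the left side is $\langle U_1-U_0,\Sigma\rangle$, because $\mathrm{tr}\,\Omega[\Omega,\Sigma]=0$. Therefore
$$\langle U_0,\Sigma\rangle=m(\Phi-z\Phi_z),\qquad\Sigma_{21}=2(1-z)^2\Theta. \tag{26}$$

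The function $K_{-+}-K_0=K_{-+}+K_{0+}+K_{0-}$ is even and $\pi$-periodic in $\theta$. By (24) it is regular at $u=\pi/2$. The leading terms of $\Psi$ show that, as $\theta\to\pm i\infty$,
$$K_{ab}\to(-1)^N\nu/\sqrt3\quad(a\ne b),\qquad K_{aa}\to-2(-1)^N\nu/\sqrt3.$$
So this function is a polynomial in $1/z$ with constant term $(-1)^N\sqrt3\,\nu$. Equation (22) fixes its other coefficients:
$$K_{-+}-K_0=-(K_0+K_1+K_2)=\sqrt3\,F(z). \tag{27}$$

We shall also need the behaviour near $\theta=\pi/2$. With $x=\theta-\pi/2$,
$$K_1=\sqrt3A+O(x^2),\qquad K_2=\frac1{2x}-\sqrt3A+\big(\kappa+\tfrac13\big)x+O(x^2). \tag{28}$$
To see this, note that $K_1$ and $K_0+K_2$ are even in $x$ and have at most simple poles, so they are regular. Their values at $x=0$ follow from (27) and from the vanishing of $K_{++}=K_0+2K_1+K_2$ at $u=\pi/6$. The odd part of $L_2$ is a multiple of $x+\frac23\kappa x^3+\dots$. By (20), the odd part of $K_2$ is then a multiple of $1/(2x)+(\kappa+\frac13)x+\dots$. The multiple is $1$ by (24), because $K_{-+}=-K_1-K_2$ and $h$ is regular at $u=\pi/6$.

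Finally, $F(1)$ is a terminating case of Whipple's sum ${}_3F_2(a,1-a,c;\,e,2c+1-e;\,1)$ [16]. Writing $A_N$ for $A$, this gives
$$A_1=\frac56,\qquad A_2=\frac{35}{24},\qquad A_{N+2}=\frac{(N+2)^2-\nu^2}{(N+1)^2-\nu^2}\,A_N. \tag{29}$$

## V. Second derivative of the ground state energy

Since $\lambda$ and $R'$ are odd, equation (8) becomes
$$\Lambda=\tfrac12\sin\eta\,\big[\lambda(\tfrac\pi3+\varepsilon)+\lambda(\tfrac\pi3-\tfrac\varepsilon2)+R'(\tfrac\pi3-\tfrac\varepsilon2)\big]. \tag{30}$$
The function $\lambda=2\cot2u+2N\cot u$ and its first two derivatives take the following values at $\pi/3$:
$$\lambda_0=\frac{2N-2}{\sqrt3},\qquad\lambda_1=-\frac{8(N+2)}3,\qquad\lambda_2=\frac{16(N-4)}{3\sqrt3}.$$
The shift $u\to u+\pi/3$ turns $(y_-,y_+)$ into $(y_0,y_-)$. For small $u$, equations (24) and (25) therefore give
$$h(u+\tfrac\pi3)=\tfrac12\big(\lambda(u-\tfrac\pi3)-\lambda(u)\big)+\frac{3m\,G}{2\sin3u}+O(u^4).$$
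As $G=1+wz/(2m^2)+\dots$, we find
$$h'(\pi/3)=\frac{2N-5}4+\frac{9w}{4m},\qquad h''(\pi/3)=h''(2\pi/3)=-\frac{\lambda_2}2.$$
After the same shift, the bracket in the formula for $h_2$ is even up to $O(u^3)$. So $h_2'(\pi/3)=\lambda_2/4$.

The other two terms of $R_2(u+\pi/3)$ are
$$\tfrac32\big(h'(u+\tfrac{2\pi}3)-h'(u)\big)+3\det(M'y_0,y_-).$$
Write $M=\frac12h\Sigma-Z$, where $Z$ is a power series in $z$. We have $\Sigma y_0=y_0$ and $\dot\Sigma y_0=(1-\Sigma)\dot y_0=K_0(y_+-y_-)$. Also $hK_0=O(u^2)$ and $z'=18u+O(u^3)$. Using $\Sigma(0)=U_0/m$ and (26), we obtain
$$\det(M'y_0,y_-)=\tfrac12h'(u)-9u\,[z^1]\big\{h\,(\Phi-z\Phi_z)\big\}+O(u^2),$$
where $[z^1]$ denotes the coefficient of $z$.

By (24) and (27), near $u=0$ we have $h=3\sqrt3F+\lambda_0+\lambda_2z/18+O(z^2)$. The required coefficient is therefore $\lambda_2/18-3\sqrt3\,S$, where
$$S=\sum_{j=1}^NjF_j\Phi_{j+1}.$$
Altogether $R_2'(\pi/3)=81\sqrt3\,S-\frac{15}8\lambda_2$. The bracket in (30) is then
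$$2\lambda_0+\varepsilon\big(\tfrac12\lambda_1-3h'(\pi/3)\big)+\varepsilon^2\big(81\sqrt3\,S-2\lambda_2\big)+O(\varepsilon^3).$$
Passing to the variable $\tau=1-\sqrt3\,\varepsilon-\frac12\varepsilon^2+\dots$, we arrive at (5).

For example, when $N=2$ we have $F_1=-9$, $F_2=81/8$, $\Phi_2=-32/243$ and $\Phi_3=-1216/19683$, so $S=-16/243$. Then (5) gives $\Lambda'=1$ and $\Lambda''=0$, in agreement with $\Lambda=\tau$.

## VI. Variance of the number of percolation loops

Take a strip of width $N$ and height $2\ell$. Close it at the sides by half-circles and at the two ends by fixed link patterns, and choose each tile independently with probability $1/2$. This is critical bond percolation on a diagonally oriented square lattice, and the loops are the boundaries between clusters and dual clusters.

The mean value of $\tau^{\#\text{loops}}$ is a matrix element of the $\ell$-th power of $\hat T(0)/(2\sin\frac\eta2)^{2N}$. At $\tau=1$ this matrix is stochastic. Alternating tiles in the upper row produce the same pattern from every initial one, so the eigenvalue $1$ is simple and dominant. Its continuation stays dominant for complex $\tau$ near $1$. Hence the cumulants of the number of loops, divided by $\ell$, converge as $\ell\to\infty$ to numbers $\mu_n$ with
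$$\sum_{n\ge1}\mu_n\frac{(\log\tau)^n}{n!}=R(\pi/2)-2N\log\big(2\sin\tfrac\eta2\big). \tag{31}$$
The recursion (16) thus determines all the cumulants. For the first two we evaluate (17) at $u=\pi/2$.

At this point $K_{-+}=\sqrt3A$ by (27), so (24) gives
$$h=3\sqrt3A-\frac2{\sqrt3}-2\sqrt3N,\qquad h_2=\frac83-\frac N2+9\kappa-27A^2.$$
From (24) and (28),
$$\tfrac12(h_+'-h_-')=-h'(\pi/6)=9\kappa+1-3N.$$

For the last term of (17) we use the following observation. If $L_{ab}$ is even about a point where $z=1$, then $\dot L/\sin2\theta\to-\frac12\ddot L$ at that point, and (20) reduces to
$$mK_{ab}=-2\dot g_a\dot g_b. \tag{32}$$
This applies to $L_{-+}$ at $u=\pi/2$. Since $M'=3\sin2\theta\,M_z$, only the product of the first components of (19) survives in the limit $u\to\pi/2$:
$$\det(M'y_-,y_+)=-\frac{6}{m^2}\,\dot g_-\dot g_+\,(M_z)_{21}=\frac{3\sqrt3A}m(M_z)_{21}.$$

By (24), (26) and (27), $M_{21}=3\sqrt3\,[(1-z)^2F\Theta]_<$. For any Laurent series $f$, the derivative of $[f]_<$ at $z=1$ equals $-\mathrm{Res}_{z=0}\,f/(1-z)^2$. So $(M_z)_{21}=-3\sqrt3\,\tilde S$, where
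$$\tilde S=\sum_{j=1}^NF_j\Theta_{j-1}.$$
Collecting the terms, we obtain
$$R_2(\pi/2)=7-\frac{39N}4+\frac{81}2(\kappa-A^2)-\frac{81A\tilde S}m.$$
We now insert $\log\tau=-\sqrt3\,\varepsilon-2\varepsilon^2+\dots$ and $\log(2\sin\frac\eta2)=\frac{\sqrt3}2\varepsilon-\frac12\varepsilon^2+\dots$ into (31). This gives $\mu_1=9A-5N-2$ and formula (6).

For $N=2$ we have $\Theta_1=281/189$ and $\tilde S=339/56$, so $\mu_1=9/8$ and $\mu_2=47/64$. The sixteen tilings of one double row have generating function $(4+7\tau+4\tau^2+\tau^3)/16$, which has this mean and this variance.

## VII. Finite-size corrections

The terms of $S$ and $\tilde S$ are large and cancel one another, so we first convert the sums to integrals. Put
$$I[f]=\frac1{\pi i}\int_{\pi/4-i\infty}^{\pi/4+i\infty}f\,d\theta.$$
Then
$$I\Big[\frac1z\Big]=I\Big[\frac1{1-z}\Big]=\frac2\pi,\qquad I\Big[\frac1{z^2}\Big]=\frac4{3\pi},\qquad I[\dot f\cot\theta]=I\Big[\frac fz\Big]-\frac2\pi f(\infty), \tag{33}$$
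where $f(\infty)$ is the common limit of $f$ at the two ends of the line.

By (25) and (27), each of $\sqrt3\,mS$ and $-\sqrt3\,\tilde S$ is the residue at $\theta=0$ of $\sum_{i=0}^2(E_{i1}+\frac12E_{i0})$. Here
$$E_{ij}=\dot K_iK_j\cot\theta\quad\text{for }S,\qquad E_{ij}=K_iL_j/\cos^2\theta\quad\text{for }\tilde S.$$
Each $E_{ij}$ decays exponentially at $\pm i\infty$, since the $K_i$ tend to constants and $L_j=O(|z|^\nu)$. The sum is odd, so its residue is obtained by applying $I$.

We simplify this with (23). Moving the line across $\pi/2$ and reflecting it gives
$$I[E_{2j}]=I[E_{0,2-j}]-2\,\mathrm{Res}_{\pi/2}E_{2j}.$$
The functions $E_{01}$ and $E_{10}$ are regular at $0$. Moving the line to the imaginary axis and taking even parts gives $I[E_{01}]=I[E_{10}]=-\frac12I[E_{00}]$. The residue at $0$ is therefore
$$I\big[E_{11}+\tfrac14(E_{20}+E_{02})-\tfrac34E_{00}\big]-\mathrm{Res}_{\pi/2}\big(2E_{21}+\tfrac12E_{20}\big). \tag{34}$$

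For $S$ we use the identity $K_0K_2-K_1^2=\det\Omega$, the expansions (28) and the last formula in (33). The terms at infinity cancel, and we get
$$\sqrt3\,mS=I\Big[\frac{6K_1^2-3K_0^2}{8z}\Big]-\frac{m^2/3+1-2\nu^2}{4\pi}-\frac{3\sqrt3}4A. \tag{35}$$

For $\tilde S$ we insert $\dot g_0g_-=\frac12(\dot L_1+m)$ and $g_0\dot g_-=\frac12(\dot L_1-m)$ into (20). This gives
$$K_2L_0=K_1L_1-\frac m2+\frac{\dot L_1}2-\frac{L_1}{\sin2\theta}.$$
The formula for $K_0L_2$ has the opposite signs in the last two terms.

Write $L_1=l_0+l_2x^2+\dots$ near $\theta=\pi/2$. Equations (32) and (20) give
$$l_0=\frac m{2\sqrt3A},\qquad l_2=\kappa l_0-\frac{\sqrt3}2mA.$$
The residue at $\pi/2$ in (34) is then $(3\kappa+1)l_0-\frac{\sqrt3}2mA+\frac14(l_0+3l_2)$. On substitution into (6) the terms of order $N^2$ cancel, leaving
$$\mu_2=12A-7-\frac{25N}2+\frac{18\sqrt3A}m\Big(I\Big[\frac{6K_1L_1-3K_0L_0}{4(1-z)}\Big]-\frac m{2\pi}-\frac{l_0+3l_2}4\Big). \tag{36}$$

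Equations (35) and (36) are exact. To estimate them we use the Mellin–Barnes integral
$$L_1=\frac{m\cos\pi\nu}{2\pi^{3/2}}\int\frac{ds}{2\pi i}\,\Gamma(s)\Gamma(s-\nu)\Gamma(s+\nu)\Gamma(\tfrac12-s)\frac{\Gamma(N+1-s)}{\Gamma(N+1+s)}\,z^s. \tag{37}$$
The function $K_1$ is the same integral with the extra factor $(s^2-\nu^2)/(m(s+\frac12))$. The contour runs upwards. The half-integer poles and the poles $N+1,N+2,\dots$ lie on its right, and all other poles lie on its left.

To prove (37), note that the integral converges for $|\arg z|<2\pi$ and solves (22). Moving the contour to the right shows that it equals $z^{1/2}\tilde G$ plus a multiple of $L_0$. Both the integral and $L_1$ are invariant under $\theta\to\pi-\theta$, while $L_0$ is not, so they coincide. The same argument applies to $K_1$.

Put $\zeta=|z|/N^2$, and move the contour to $\mathrm{Re}\,s=a$, where $a>0$ is fixed and is not a half-integer. For $L_1$ we also require $a>\nu$. By Stirling's formula the last ratio in (37) is $O(N^{-2a})$, uniformly on this line.

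For $|\arg z|\le\pi$, the functions $K_1$ and $L_1$ are therefore given by the terms of (25) with exponents less than $a$, with errors $O(\zeta^a)$ and $O(N\zeta^a)$ respectively. These estimates persist under $\vartheta$. On the imaginary $\theta$-axis, (23) then gives $K_0=O(\zeta^a)$ and $L_0=O(N\zeta^a)$.

On the line of integration of $I$ we have $|z|=|1-z|\ge\frac12$. The coefficients of $z$ in $G$ and $\tilde G$ are $w/(2m^2)$ and $-w/(2m^2-8)$. For $\zeta\le1$ we take $a=\frac54$ for $K_1$ and $a=\frac94$ for $L_1$. For $\zeta\ge1$ we take $a=\frac18$ and $a=\frac34$. On the whole line this gives
$$\begin{gathered}K_1^2=\frac{m^2}{4z}+\frac w4+O(\zeta^{3/4}),\qquad K_1L_1=\frac m2+O(N\zeta^{7/4}),\\ z^2K_1(L_1)_{zz}=-\frac m8+O(N\zeta^{7/8}).\end{gathered} \tag{38}$$
The integrals containing $K_0$ are moved to the imaginary axis. There $K_0^2=O(\zeta^{3/4})$, while $K_0L_0$ and $z^2K_0(L_0)_{zz}$ are $O\big(N\min(\zeta^{7/8},\zeta^{15/8})\big)$. In particular,
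$$I\Big[\frac{K_1^2}z\Big]=\frac1\pi\Big(\frac{m^2}3+\frac w2\Big)+O(N^{-3/2}),\qquad I\Big[\frac{K_0^2}z\Big]=O(N^{-3/2}).$$
Near $z=1$ the same expansions give
$$A=\frac m{2\sqrt3}\Big(1+\frac w{2m^2}\Big)+O(N^{-5/2}),\qquad l_0=1+O(N^{-2}),\qquad l_2=-\frac12+O(N^{-2}).$$
Substitution into (35) and (5) yields
$$\Lambda''(1)=\Big(\frac{9\sqrt3}{2\pi}-\frac{59}{24}\Big)N+\frac{367}{48}-\frac{81\sqrt3}{16}+\frac{9\sqrt3}{4\pi}+\Big(\frac{27\sqrt3\,(2w-1)}{32\pi}-\frac{9w}{32}\Big)\frac1N+O(N^{-2}). \tag{39}$$

The integral in (36) receives a contribution of order $1/N$ from the region $|z|\sim N^2$, so we integrate by parts before estimating it. The first equation in (21) reads $JL/z^2=L_{zz}-mK_z$. Together with (33) it gives, for $(K,L)=(K_0,L_0)$ or $(K_1,L_1)$,
$$I\Big[\frac{KL}{1-z}\Big]=\frac m{4J}\Big(\frac2\pi K(\infty)^2-I\Big[\frac{K^2}z\Big]\Big)+I\Big[\frac{(2z-1)KL}{z^2(1-z)}\Big]+\frac1J\,I\big[(1-z)KL_{zz}\big].$$
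We have $K_1(\infty)^2=\nu^2/3$ and $K_0(\infty)^2=4\nu^2/3$. With errors $O(N^{-5/2})$, the estimates above now give
$$I\Big[\frac{K_1L_1}{1-z}\Big]=\frac m\pi+\frac{4\nu^2-3w}{6\pi m},\qquad I\Big[\frac{K_0L_0}{1-z}\Big]=\frac{8\nu^2}{3\pi m}.$$
The bracket in (36) is therefore
$$\frac m\pi+\frac18-\frac{1+2w}{4\pi m}+O(N^{-2}),$$
and this proves (7).

The coefficient of $N$ in (7) is the bulk fluctuation $0.157781\ldots$ of [9, 10]. For even $N$ the coefficient of $1/N$ is $2\tilde b_2$, where
$$\tilde b_2=\frac{5\sqrt3}{36}-\frac9{16\pi}$$
is the excess fluctuation predicted in [11] for a cylinder. The factor $2$ is the product of three factors: $1/4$ for passing from a cylinder to a strip, $4$ because the observable of [11] is half the number of loops up to a constant, and $2$ for the two rows. Their prediction therefore holds on these strips.
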